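\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title[Central Garside elements and cyclic splittings]
{Central Garside elements, cyclic splittings,\\ and Garside groups of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E06, 20E08, 20F36, 20J06}
\keywords{Garside group, amalgamated free product, HNN extension, graph of groups, Euler class}

\begin{abstract}
A Garside group may carry many Garside structures. We determine which of its central elements are Garside elements for at least one of them. We deduce a necessary and sufficient condition for a cyclic amalgam of Garside groups to be a Garside group; having a nontrivial centre is not enough. The same condition decides whether a finite graph of Garside groups with infinite cyclic edge groups defines a weakly Garside group. It also decides whether this group is Garside, provided that the vertex monoids lying on circuits map nontrivially to the nonnegative reals. As an application, a nontrivial group of cohomological dimension at most two is Garside if and only if it is finitely generated and has a nontrivial centre.
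\end{abstract}

\maketitle

\section{Introduction}

Garside groups were introduced by Dehornoy and Paris as a framework for Garside's treatment of braids \cite{DP,DDGKM}. Few general ways of building them are known. Besides Zappa--Sz\'ep products \cite{PicCentre,GT} and the criteria of Haettel and Huang for groups of the form $H\times\ZZ$ \cite{HHnew}, the main ones are due to Picantin~\cite{Pic}. He shows that two Garside monoids amalgamated along roots of Garside elements form a Garside monoid. He also treats the HNN extensions associating two $n$-th roots of one Garside element, when these roots have the same norm. He concludes that a non-cyclic one-relator group is Garside exactly when its centre is nontrivial.

\medskip
These conditions refer to monoids chosen in advance, whereas being Garside is a property of a group, and at the level of groups they are not necessary (Example~\ref{ex:amalgams}). Our purpose is to find the right condition. It involves the following notion. A central element $z$ of a Garside group $G$ is \emph{admissible} if $z$ has infinite order in the abelianisation $G^{\ab}$, or if the whole centre has finite image in $G^{\ab}$ and no coordinate of $z$ in the basis of the quasi-centre vanishes.

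\medskip
We first prove that the admissible elements are precisely the central elements that are Garside elements for some Garside structure on $G$ (Section~\ref{s:central}). The obstruction comes from cup products of Euler classes. We deduce that a proper amalgam $G_1\star_{h_1=h_2}G_2$ of arbitrary Garside groups is Garside if and only if some power of the amalgamated element is central and admissible in both factors (Section~\ref{s:amalgam}). For HNN extensions (Section~\ref{s:hnn}), and then for all finite graphs of Garside groups with infinite cyclic edge groups (Section~\ref{s:graphs}), the analogous condition characterises the weakly Garside groups, with no assumption on norms. It characterises the Garside groups as soon as each vertex monoid lying on a circuit has a nonzero morphism to $([0,\infty),+)$. This covers all homogeneous Garside monoids, as well as the non-homogeneous example studied in \cite{Pic}. As an application, the one-relator theorem extends to all groups of cohomological dimension two.

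\medskip
One case remains open. When a circuit passes through a vertex monoid with no such morphism, we do not know whether the weakly Garside groups that we obtain are always Garside (Remark~\ref{rem:open}).

\section{Background from Garside theory}\label{s:background}

This section fixes the terminology and recasts Garside structures as group actions on lattices. Standard facts are taken from \cite{DDGKM}, and from \cite{Serre} for graphs of groups.

\medskip
A \emph{Garside monoid} is a cancellative monoid $M$ with no nontrivial invertible element, in which left and right lcms exist, and which contains a \emph{Garside element}. This is an element whose left divisors and right divisors form one and the same finite generating set. We always assume $M\neq1$. The group of fractions $G$ of $M$ is called a \emph{Garside group}. It is torsion-free, and the relation $g\le g'\iff g^{-1}g'\in M$ is a lattice order on $G$ with finite intervals. Every Garside element has a central power.

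We say that $b$ \emph{divides} $a$ if $a\in MbM$. The monoid $M$ is \emph{atomic}: the lengths of the factorisations of an element $a$ into atoms have a maximum, the \emph{norm} $\|a\|$. In particular, $a=uav$ forces $u=v=1$. By \cite{PicCentre}, the \emph{quasi-centre} $\{u\in M:uM=Mu\}$ is a free abelian monoid with a finite basis $\delta_1,\dots,\delta_r$. Every element of the centre $Z(G)$ can be written uniquely as $\delta_1^{a_1}\cdots\delta_r^{a_r}$ with $a_i\in\ZZ$, and we call the $a_i$ its \emph{coordinates}.

\begin{defin}
An \emph{additive seminorm} on $M$ is a nonzero morphism $\nu:M\to([0,\infty),+)$. It is an \emph{additive norm} if it vanishes only at $1$.
\end{defin}

An additive seminorm extends to a morphism $G\to\RR$, and it is positive on every Garside element.

\begin{exa}\label{ex:kappa}
Spherical Artin--Tits monoids, dual braid monoids and free abelian monoids have additive norms. The Garside monoid $M_\kappa=\langle x,y:xyxyx=yy\rangle^+$ of \cite[Example~2.10]{Pic} has none, but $x\mapsto0$, $y\mapsto1$ defines an additive seminorm on it.
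\end{exa}

\begin{defin}\label{def:lattice}
Let $z$ be a central element of a group $G$. A \emph{Garside lattice} for $(G,z)$ is a nonempty lattice $L$ on which $G$ acts by order automorphisms, such that:
\begin{enumerate}[(L1)]
\item the action is free and has finitely many orbits;
\item for all $x,y\in L$, we have $x<zx$, and $y\le z^kx$ for some $k$;
\item the intervals of $L$ are finite.
\end{enumerate}
The group $G$ is \emph{weakly Garside} if such a lattice exists for some $z$.
\end{defin}

This is the lattice form of the notion of a weak Garside group \cite{Bessis}, the orbits being the objects of a Garside groupoid. The lattice viewpoint and the name are adapted from Haettel and Huang \cite{HHlattices}. We shall use nothing beyond the definition and the next lemma.

\begin{lemma}\label{lem:basic}
Let $L$ be a nonempty poset with a $G$-action satisfying {\rm(L1)--(L3)}, in which any two elements have a join.
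\begin{enumerate}[\rm(i)]
\item $L$ is a lattice, hence a Garside lattice.
\item If $y$ covers $x$, then $y\le zx$. So the Hasse graph of $L$ is connected and locally finite, and $G$ is finitely generated.
\item If $h^n=z$ with $n>0$, then $x<hx$ for some $x\in L$.
\item If the action is transitive and $o\in L$, then $M=\{g:o\le go\}$ is a Garside monoid with group of fractions $G$ and Garside element $z$. Every Garside monoid with a central Garside element arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two elements have a common lower bound $b$ by (L2). Their common lower bounds above $b$ are finite in number, and the join of these is the required meet.

(ii) Otherwise $y\wedge zx=x$. If $y\wedge z^kx=x$, then $y\wedge z^{k+1}x\le zy\wedge z^{k+1}x=zx$, whence $y\wedge z^{k+1}x=x$. So $y\wedge z^kx=x$ for all $k\ge1$, contradicting (L2).

(iii) Take $x=y\vee hy\vee\dots\vee h^{n-1}y$ for any $y$.

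(iv) Identify $L$ with $G$ by means of $o$. The right lcm of $g,g'\in M$ is $g\vee g'$, and their left lcm is $(g^{-1}\wedge g'^{-1})^{-1}$. The left and right divisors of the central element $z$ coincide, and they generate $M$ by (ii) and (L3). By (L2), every element of $G$ lies in some $z^{-k}M$. For the converse, take $L=G$.
\end{proof}

\begin{defin}
A \emph{cyclic splitting} of a group $\Gamma$ is a decomposition of $\Gamma$ as the fundamental group of a finite connected graph of groups with infinite cyclic edge groups. It is \emph{proper} if
\begin{itemize}
\item there is at least one edge,
\item no vertex of valence one has the same group as its edge, and
\item the graph is not a circuit in which all edge inclusions are surjective.
\end{itemize}
Loops count as circuits.
\end{defin}

The second condition means that the Bass--Serre tree has no proper invariant subtree, and it can be achieved by deleting leaves. The third one only excludes splittings of $\ZZ^2$ and of the Klein bottle group $\langle a,b:a^2=b^2\rangle$, both of which are Garside.

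\section{Central Garside elements}\label{s:central}

We identify the central elements of a Garside group that can serve as Garside elements. Allowing several orbits turns out to produce no new ones.

\begin{defin}
Let $M$ be a Garside monoid with group of fractions $G$. An element $z\in Z(G)$ is \emph{admissible} if either $z$ has infinite order in $G^{\ab}$, or $Z(G)$ has finite image in $G^{\ab}$ and all the coordinates of $z$ are nonzero.
\end{defin}

\begin{theorem}\label{thm:central}
Let $M$ be a Garside monoid with group of fractions $G$. For $z\in Z(G)$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $z$ is admissible;
\item $z$ is a Garside element of a Garside monoid $M'\subseteq G$ with group of fractions $G$;
\item there is a Garside lattice for $(G,z)$.
\end{enumerate}
If $M$ has an additive seminorm, then $M'$ can be chosen to have one. If $M$ has an additive norm, then every nontrivial central element is admissible.
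\end{theorem}

In particular, admissibility does not depend on $M$. When $Z(G)$ is cyclic, every nontrivial central element is admissible.

\medskip
The proof rests on three lemmas. Write $Z=Z(G)$. Call a Garside lattice for $(G,z)$ \emph{minimal} if it has the least possible number of orbits. For lattices with one orbit, the first lemma is a form of the decomposition found in \cite{PicCentre} (see also \cite{GT}).

\begin{lemma}\label{lem:product}
Let $G$ be any group and let $L$ be a minimal Garside lattice for $(G,z)$. Let $\EE$ be the monoid of $G$-equivariant order-preserving maps $L\to L$.
\begin{enumerate}[\rm(i)]
\item $\EE$ is a free abelian group containing $Z$ with finite index. The pointwise order on $\EE$ is the coordinatewise order for some basis $\delta_1,\dots,\delta_r$, and all the coordinates of $z$ are positive.
\item There is a decomposition $L=L_1\times\dots\times L_r$ as a product of lattices, on which $G$ and $\EE$ act factor by factor. For $j\ne i$, the map $\delta_j$ is trivial on $L_i$. The action of $\delta_i$ on $L_i$ satisfies {\rm(L2)}.
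\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that $\EE$ is a finite union of sets $Zf$. Let $x_1,\dots,x_N$ represent the orbits and let $S$ be a finite generating set of $G$. Choose $k$ such that $F=\{x_1,\dots,x_N\}\cup Sx_1$ lies in $[z^{-k}x_1,z^kx_1]$. For $f\in\EE$, write $f(x_1)=g_fx_j$. Then $g_f^{-1}f$ maps $F$ into $[z^{-k}x_j,z^kx_j]$, so only finitely many restrictions $g_f^{-1}f|_F$ occur. Suppose that $f$ and $f'$ give the same one. Evaluating on $Sx_1$ and using freeness, we find $g_f^{-1}sg_f=g_{f'}^{-1}sg_{f'}$ for all $s\in S$. So $u=g_{f'}g_f^{-1}$ is central. Evaluating on the $x_i$ then gives $f'=uf$.

Hence every $f\in\EE$ satisfies $f^{a+b}=uf^a$ for some $a,b\geq1$ and $u\in Z$. The map $\psi=u^{-1}f^b$ therefore has a nonempty $G$-invariant set $P$ of fixed points. For $x,y\in P$, the sequence $\psi^m(x\vee y)$ is nondecreasing and lies below every common upper bound of $x$ and $y$ in $P$. Such a bound exists by (L2), so the sequence stabilises at a join of $x$ and $y$ in $P$. By Lemma~\ref{lem:basic}(i) and minimality, $P=L$. So $f^b=u$, and $f$ is invertible.

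Thus $\EE$ is a group. With the pointwise join and meet, it is a lattice-ordered group, and its intervals are finite by (L1) and (L3). By a theorem of Birkhoff \cite{Birkhoff}, a lattice-ordered group whose positive cone satisfies the descending chain condition is free abelian on its atoms, and is ordered coordinatewise. Every element of $\EE$ is bounded above by a power of $z$. So the basis is finite and the coordinates of $z$ are positive.

\smallskip
(ii) Put $\hat\delta_i=\prod_{j\neq i}\delta_j$, and write $x\le_iy$ if $x\le\hat\delta_i^ky$ for some $k\geq0$. Let $L_i$ be the poset associated with this preorder. Both $G$ and $\EE$ act on $L_i$, and $\delta_j$ acts trivially for $j\ne i$.

Since $\bigwedge_i\hat\delta_i^ky=y$, the map $L\to\prod_iL_i$ is an order embedding. To see that it is onto, take $y_1,\dots,y_r\in L$ and put $y=\bigvee_j\hat\delta_j^{-k}y_j$. Then $y_i\le_iy$. For $j\ne i$ and $k$ large, (L2) gives $\hat\delta_j^{-k}y_j\le\delta_i^{-k}y_j\le_iy_i$. So $y\le_iy_i$ as well.

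Finally, $z$ acts on $L_i$ as a positive power of $\delta_i$, and some power of $\delta_i$ is a nontrivial element of $G$, which fixes no point of $L$. This gives (L2) for $\delta_i$ on $L_i$.
\end{proof}

When $L=G$ comes from a Garside monoid $M$, the group $\EE$ consists of the right multiplications by the elements normalising $M$. The $\delta_i$ are then the basis of the quasi-centre, so the notation is consistent.

\begin{lemma}\label{lem:average}
Let a group $Q$ act on connected locally finite graphs with vertex sets $X_1,\dots,X_r$. Assume that the diagonal action on $X=\prod_iX_i$ is free with finitely many orbits. Let $C^*$ be the complex of functions $X^{p+1}\to\RR$ with the simplicial coboundary. Then every orbit of $Q^r$ in $X^{p+1}$ is a finite union of $Q$-orbits, and taking the mean over these defines a cochain map $A:(C^*)^Q\to(C^*)^{Q^r}$ that is the identity on $(C^*)^{Q^r}$.
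\end{lemma}

\begin{proof}
Let $\Omega$ be an orbit of $Q^r$ in $X^{p+1}$. By local finiteness, each coordinate projection $\Omega\to X$ has finite fibres, so $Q\backslash\Omega$ is finite. A face map sends $\Omega$ onto an orbit $\Omega'$, and its fibres all have the same finite cardinality. As $Q$ acts freely on $\Omega'$, the same holds for $Q\backslash\Omega\to Q\backslash\Omega'$. Hence taking means commutes with each face map.
\end{proof}

Let $G$ be weakly Garside and put $V=Z\otimes\RR$. For $\lambda\in V^*$, choose $\varphi:G\to\RR$ such that $\varphi(ug)=\lambda(u)+\varphi(g)$ for all $u\in Z$. The cocycle $\varphi(g)+\varphi(g')-\varphi(gg')$ defines the \emph{Euler class} $e(\lambda)\in H^2(G/Z;\RR)$. It depends linearly on $\lambda$, and it vanishes exactly when $\lambda$ extends to a morphism $G\to\RR$. Let $V_0\subseteq V$ be the annihilator of $\ker e$. Then a central element has finite order in $G^{\ab}$ if and only if it lies in $V_0$.

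\begin{lemma}\label{lem:euler}
In the situation of Lemma~\ref{lem:product}, regard $\delta_1,\dots,\delta_r$ as a basis of $V$. Then $V_0$ is spanned by a subset of this basis. If $V_0=V$, then the set of lines $\RR\delta_i$ depends only on $G$, and not on $z$ or $L$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the dual basis and put $e_i=e(\lambda_i)$. Choose a positive power $w_i\in Z$ of each $\delta_i$, and put $Q=G/\langle w_1,\dots,w_r\rangle$. The map $Q\to G/Z$ has finite kernel, so it identifies the real cohomology rings. The group $Q$ acts on each $X_i=L_i/\langle w_i\rangle$, preserving the image of the Hasse graph. It acts freely with finitely many orbits on $X=\prod_iX_i$. So Lemma~\ref{lem:average} applies, and $(C^*)^Q$ computes the ring $H^*(Q;\RR)$.

\smallskip
First, the classes $e_i$ are nilpotent. We use the complex of Bestvina and of Charney, Meier and Whittlesey \cite{Bestvina,CMW}. Let $K_i$ be the flag complex on $X_i$ whose simplices are the sets with totally ordered preimage in $L_i$. It has finite dimension.

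To see that $K_i$ is contractible, write $w=w_i$ and fix $o\in L_i$. Each vertex has a unique representative $y$ with $o\le y$ and $wo\not\le y$. Enumerate these representatives by increasing cardinality of $[o,y]$. For $y\neq o$, put $m=o\vee w^{-1}y$. We have $m<y$, since $m=y$ would give $y=o\vee w^{-k}y$ for all $k\ge1$, and so $y=o$. The earlier neighbours of $y$ are the elements $y'$ with $m\le y'<y$. They all satisfy $m\le y'<wm$, so they span a cone with apex $m$. Thus each new vertex is attached along a contractible subcomplex, and $K_i$ is contractible.

Now $Q$ acts on $\prod_iK_i$ with finite cell stabilisers, so $H^p(Q;\RR)=0$ for large $p$. Let $n_i\geq0$ be the largest integer such that $e_i^{n_i}\neq0$.

\smallskip
Next, we claim that
\begin{equation}\label{eq:top}
\omega=e_1^{n_1}\cdots e_r^{n_r}\neq0.
\end{equation}
For $x,y\in L_i$, put $\varphi_i(x,y)=\min\{k:y\le w_i^kx\}$. This function is $G$-invariant and satisfies $\varphi_i(w_i^ax,w_i^by)=\varphi_i(x,y)+b-a$. Its coboundary therefore descends to a $Q$-invariant $2$-cocycle $c_i$ on $X_i$. Taking $\varphi(g)=\varphi_i(x,gx)$, we see that the pullback of $c_i$ to $X$ represents a nonzero multiple of $e_i$. In particular, $c_i^{n_i}$ defines a nonzero class in the cohomology of the simplicial set $Y_i=Q\backslash X_i^{\bullet+1}$.

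The complex $(C^*)^{Q^r}$ is the cochain complex of $\prod_iY_i$. By the K\"unneth theorem, $\prod_ic_i^{n_i}$ is not a coboundary in it. Applying $A$ shows that it is not a coboundary in $(C^*)^Q$ either. This proves \eqref{eq:top}.

\smallskip
Suppose that $\sum_it_ie_i=0$ and $n_j>0$. Multiplying by $e_j^{n_j-1}\prod_{i\neq j}e_i^{n_i}$ gives $t_j\omega=0$. So the nonzero $e_i$ are linearly independent, and $V_0$ is spanned by the $\delta_i$ with $n_i>0$.

Finally, put $N=\sum_in_i$. For all $\lambda\in V^*$, we have
\[
e(\lambda)^{N}=\frac{N!}{n_1!\cdots n_r!}\,\lambda(\delta_1)^{n_1}\cdots\lambda(\delta_r)^{n_r}\,\omega
\qquad\text{and}\qquad e(\lambda)^{N+1}=0 .
\]
Hence $N$ depends only on $G$, and so does the set $\{\lambda:e(\lambda)^N=0\}$. If $V_0=V$, then all the $n_i$ are positive, and this set is the union of the hyperplanes annihilating the $\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
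The order defined by $M$ makes $L=G$ a minimal Garside lattice, for any central Garside element of $M$. Let $L=\prod_iL_i$ be its decomposition, and let $a_1,\dots,a_r$ be the coordinates of $z$. The implication (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:basic}(iv).

\smallskip
(iii)$\Rightarrow$(i). We may assume that $z\in V_0$. Choose a minimal Garside lattice for $(G,z)$, with basis $\delta'_1,\dots,\delta'_r$. All the coordinates of $z$ in this basis are positive, so Lemma~\ref{lem:euler} forces $V_0=V$. By the same lemma, the bases $(\delta_i)$ and $(\delta_i')$ span the same lines. Hence no $a_i$ vanishes.

\smallskip
(i)$\Rightarrow$(ii). Assume first that no $a_i$ vanishes. Reversing the order on each $L_i$ with $a_i<0$ gives a Garside lattice for $(G,z)$ with one orbit, hence a monoid $M'$ as required.

Otherwise, there is a morphism $f:G\to\ZZ$ with $f(z)\neq0$. With $w_i\in Z$ a positive power of $\delta_i$, put
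\[
u=\prod_{a_i=0}w_i^{f(z)}z^{-f(w_i)} .
\]
This element is central, it lies in $\ker f$, and its $i$-th coordinate is nonzero whenever $a_i=0$. The map $\alpha:g\mapsto g\,u^{mf(g)}$ is therefore an automorphism of $G$, and for large $m$ no coordinate of $\alpha(z)$ vanishes. Apply the first case to $\alpha(z)$ and pull the monoid back by $\alpha$.

\smallskip
Now let $\nu$ be an additive seminorm on $M$. We must check that reversing some factors preserves the existence of a seminorm. Apply Lemma~\ref{lem:average} to the action of $G$ on the $L_i$, and let $\bar\nu$ be the image under $A$ of the cocycle $(x,y)\mapsto\nu(x^{-1}y)$. Then $\bar\nu(x,y)\geq0$ for $x\le y$, and $\bar\nu(x,ux)=\nu(u)$ for $u\in Z$. As $\bar\nu$ is a $G^r$-invariant cocycle, $\gamma\mapsto\bar\nu(x,\gamma x)$ is a morphism $G^r\to\RR$. It is nonzero, so its restriction $\nu_i$ to some factor is nonzero.

We have $\nu_i(g)\geq0$ if $g$ moves the $i$-th coordinate of $x$ weakly up, and $\nu_i(g)\le0$ if $g$ moves it weakly down. So $\nu_i$ or $-\nu_i$ is an additive seminorm on the new monoid.

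Lastly, an additive norm is positive on every $\delta_i$. No $\delta_i$ then lies in $V_0$, and $V_0=0$ by Lemma~\ref{lem:euler}.
\end{proof}

\begin{exa}\label{ex:perfect}
Nontrivial central elements need not be admissible. Rump \cite{Rump} embeds every orthomodular lattice $\Lambda$ in a group $G(\Lambda)$, in such a way that the embedding is the universal group-valued measure on $\Lambda$. He shows that $G(\Lambda)$ is Garside when $\Lambda$ is finite. Navara \cite{Navara} constructs a finite orthomodular lattice with no nonzero measure in any abelian group. Together they provide a perfect Garside group $K$.

Let $z$ be a central Garside element of $K$. Then $(z,1)$ is not admissible in $K\times\ZZ$, because it has trivial image in the abelianisation while the centre has infinite image. Nor is it admissible in $K\times K$, because some of its coordinates vanish.
\end{exa}

\section{Amalgamated free products}\label{s:amalgam}

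We now characterise the cyclic amalgams of Garside groups that are Garside. The lemmas are stated in the generality needed for the next two sections.

\begin{theorem}\label{thm:amalgam}
For $i\in\{1,2\}$, let $G_i$ be a Garside group and let $h_i\in G_i$ be a nontrivial element that does not generate $G_i$. For $\Gamma=G_1\star_{h_1=h_2}G_2$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ is Garside;
\item $\Gamma$ is weakly Garside;
\item for some $n>0$, the element $h_i^n$ is central and admissible in $G_i$ for both $i\in\{1,2\}$.
\end{enumerate}
\end{theorem}

A \emph{tree of lattices} consists of a tree $\TT$, a lattice $L_v$ with finite intervals for each vertex $v$, and a chain $C_e\cong\ZZ$ for each edge $e$, order-embedded in the lattices at both ends of $e$. For each vertex $v$, we require that every element of $L_v$ lie between two elements of $C_e$ for every edge $e$ at $v$, and belong to only finitely many of these chains. The \emph{union} $L$ is obtained by gluing the $L_v$ along the $C_e$. It carries the transitive relation generated by their orders.

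\begin{lemma}\label{lem:glue}
The union $L$ is a lattice, and each $L_v$ is a sublattice. If $L$ has an infinite interval, then there are a ray $e_1,e_2,\dots$ in $\TT$ and nonempty finite intervals $I_j\subseteq C_{e_j}$ such that $I_{j+1}\subseteq[\min I_j,\max I_j]$ in the lattice attached to the common vertex of $e_j$ and $e_{j+1}$.
\end{lemma}

\begin{proof}
Consider two lattices $P,P'$ glued along a chain $C\cong\ZZ$ such that every element lies between two elements of $C$. Their union is a poset in which $P$ and $P'$ keep their orders, and every comparison between an element of $P$ and an element of $P'$ passes through $C$. Let $\lceil x\rceil$ be the least element of $C$ above $x$.

For $a,b\in P$, every upper bound in $P'$ lies above $\max(\lceil a\rceil,\lceil b\rceil)$, hence above the join $a\vee b$ taken in $P$. Now take $a\in P$ and $b\in P'$, with $\lceil a\rceil\le\lceil b\rceil$ say, and let $u$ be the join of $\lceil a\rceil$ and $b$ in $P'$. An upper bound of $a$ and $b$ in $P'$ lies above $u$. An upper bound in $P$ lies above $\lceil b\rceil$, and $\lceil b\rceil\geq u$. So $u$ is the join of $a$ and $b$. Meets are dual.

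The first assertion follows by induction for finite trees, and by taking a directed union in general. We also see that a comparison between $L_v$ and $L_{v'}$ passes through $C_e$ for every edge $e$ separating $v$ from $v'$.

\smallskip
Suppose that $[x,y]$ is infinite. Enlarging it, we may assume that $x$ and $y$ lie in the same $L_{v_0}$. Each set $I_e=C_e\cap[x,y]$ is a finite interval of $C_e$. Let $v\neq v_0$, and let $e$ be the edge at $v$ leading towards $v_0$. Then $L_v\cap[x,y]$ is empty if $I_e$ is empty, and it is the interval $[\min I_e,\max I_e]$ of $L_v$ otherwise. So the vertices $v$ for which $L_v$ meets $[x,y]$ span an infinite, locally finite subtree. K\"onig's lemma provides the ray.
\end{proof}

We call $k_j=|I_j|-1$ the \emph{length} of $I_j$. The case $N_1=N_2=1$ of the next lemma is essentially \cite[Theorem~3.2]{Pic}, which is proved there by word reversing.

\begin{lemma}\label{lem:amalgam}
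Let $\Gamma=G_1\star_{h_1=h_2}G_2$, where $G_1,G_2$ are any groups and $z=h_1^n=h_2^n$, with $n>0$, is central in both. If $(G_i,z)$ has a Garside lattice $L_i$ with $N_i$ orbits for $i\in\{1,2\}$, then $(\Gamma,z)$ has one with $N_1+N_2-1$ orbits. If $N_1=N_2=1$, the resulting Garside monoid is generated by conjugates of the two given ones.
\end{lemma}

\begin{proof}
Write $h=h_1=h_2$, and choose $x_i\in L_i$ with $x_i<hx_i$ by Lemma~\ref{lem:basic}(iii). In the Bass--Serre tree, attach to the vertex $\gamma G_i$ the copy $\gamma L_i\subseteq\Gamma\times_{G_i}L_i$ of $L_i$. Along the edge $\gamma\langle h\rangle$, identify $\gamma h^kx_1$ with $\gamma h^kx_2$ for all $k$. By freeness, distinct edges at a vertex have disjoint chains. We obtain a tree of lattices. Its union is a free $\Gamma$-set with $N_1+N_2-1$ orbits, and it satisfies (L2).

Suppose that (L3) fails, and take a ray as in Lemma~\ref{lem:glue}. At the common vertex of $e_j$ and $e_{j+1}$, the sets $I_j$ and $I_{j+1}$ span translates of $[x_i,h^{k_j}x_i]$ and $[x_i,h^{k_{j+1}}x_i]$, for the same $i$. The second interval is strictly contained in the first, because the two chains are disjoint. Comparing cardinalities gives $k_{j+1}<k_j$ for all $j$, which is absurd.

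The last assertion holds because the order on the union is generated by the orders on the pieces.
\end{proof}

\begin{lemma}\label{lem:vertex}
Consider a proper cyclic splitting of a group $\Gamma$, with arbitrary vertex groups $G_v$. Then $Z(\Gamma)$ is contained in every edge group. If $(\Gamma,z)$ has a Garside lattice, then so does every $(G_v,z)$.
\end{lemma}

\begin{proof}
Let $\TT$ be the Bass--Serre tree. If a central element fixes a vertex, then its fixed subtree is invariant, hence equal to $\TT$. If it fixes no vertex, then its axis is invariant, so $\TT$ is a line. The group $\Gamma$ then acts on this line by translations, since the infinite dihedral group has trivial centre. So the graph is a circuit with surjective inclusions, which is excluded. This proves the first assertion. In particular, $\langle z\rangle$ has finite index in every edge stabiliser.

\smallskip
Let $L$ be a Garside lattice for $(\Gamma,z)$, and let $v$ be a vertex of $\TT$. By freeness, there is an equivariant map $p$ from $L$ to the vertices of $\TT$ that has $v$ in its image. The set $P=p^{-1}(v)$ is a finite union of $G_v$-orbits. Let $J$ be the set of joins of nonempty finite subsets of $P$. By Lemma~\ref{lem:basic}(i), it suffices to show that $J$ has finitely many $G_v$-orbits.

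For an edge $e$, let $B_e$ be the set of elements $b\in L$ covered by some $b'$ such that $e$ separates $p(b)$ from $p(b')$. Covering pairs form finitely many $\Gamma$-orbits, hence so do the pairs $(b,e)$ with $b\in B_e$. Thus $B_e$ is a finite union of orbits of the stabiliser of $e$, and therefore of $\langle z\rangle$. Fix $o\in L$. There is then an integer $D$ such that every element of $B_e$ lies in some interval $[z^ko,z^{k+D}o]$. The same is true of every element of the set $J_e$ of finite nonempty joins of elements of $B_e$. So $J_e$ is a finite union of $\langle z\rangle$-orbits.

Now let $y=\bigvee_iy_i$ with $y_i\in P$ and $y\notin P$. Let $e$ be the first edge on the path from $v$ to $p(y)$. A maximal chain from $y_i$ to $y$ contains an element $b_i$ of $B_e$, so that $y=\bigvee_ib_i\in J_e$. Hence $J\subseteq P\cup\bigcup_{e\ni v}J_e$. Since the edges at $v$ form finitely many $G_v$-orbits, we are done.
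\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
The implication (i)$\Rightarrow$(ii) is Lemma~\ref{lem:basic}(iv). If $(\Gamma,z)$ has a Garside lattice, then by Lemma~\ref{lem:vertex} and Theorem~\ref{thm:central}, $z$ is a nonzero power of $h_1=h_2$ that is admissible in both factors. So is $z^{-1}$, which gives (iii). If (iii) holds, then Theorem~\ref{thm:central} provides Garside lattices with one orbit for both pairs $(G_i,h_i^n)$, and Lemma~\ref{lem:amalgam} gives (i).
\end{proof}

\begin{exa}\label{ex:amalgams}
Let $a$ be a basis element of $\mathbb N^2$. It is not a root of a Garside element of $\mathbb N^2$, but it is admissible in $\ZZ^2$. Accordingly, $\ZZ^2\star_{a=a}\ZZ^2\cong F_2\times\ZZ$ is Garside. This group is also the HNN extension of $\ZZ^2$ centralising $a$. So the conditions of \cite[Corollary~3.9 and Theorem~4.2]{Pic} are not necessary for the enveloping group to be Garside.

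In the other direction, take $K$ and $z$ as in Example~\ref{ex:perfect}. The amalgam $(K\times\ZZ)\star_{z=x^2}\langle x\rangle$ of two Garside groups has infinite centre, yet it is not even weakly Garside.
\end{exa}

\begin{corollary}
If $H_1\times\ZZ$ and $H_2\times\ZZ$ are Garside groups, then so is $(H_1\star H_2)\times\ZZ$.
\end{corollary}

\begin{proof}
A generator of the factor $\ZZ$ is admissible in each $H_i\times\ZZ$. Apply Theorem~\ref{thm:central} and Lemma~\ref{lem:amalgam}.
\end{proof}

\section{HNN extensions}\label{s:hnn}

For HNN extensions, the two chains are no longer identified but are joined by a strip. A wide strip always gives a Garside lattice, and we determine exactly when the narrowest one gives a Garside monoid.

\begin{theorem}\label{thm:hnn}
Let $M$ be a Garside monoid with group of fractions $G$, and let $h_1,h_2$ be nontrivial elements of $G$ that are not both generators of $G$. Then $\Gamma=\langle G,t:h_1t=th_2\rangle$ is weakly Garside if and only if, for some $n>0$, the elements $h_1^n$ and $h_2^n$ are equal, central and admissible. In that case, $\Gamma$ is Garside if $M$ has an additive seminorm, or if $n\le4$.
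\end{theorem}

\begin{lemma}\label{lem:hnn}
Let $\Gamma=\langle G,t:h_1t=th_2\rangle$, where $G$ is any group and $z=h_1^n=h_2^n$, with $n>0$, is central in $G$.
\begin{enumerate}[\rm(i)]
\item If $(G,z)$ has a Garside lattice, then so does $(\Gamma,z)$.
\item Let $M$ be a Garside monoid with group of fractions $G$ and Garside element $z$, and assume that $h_1,h_2\in M$. Let $\widehat M$ be the submonoid of $\Gamma$ generated by $M$, $t$ and $s=t^{-1}h_1$. Then $\widehat M$ is Garside if and only if
\begin{equation}\label{eq:cond}
h_1^{k+1}\text{ does not divide }h_2^k\quad\text{and}\quad h_2^{k+1}\text{ does not divide }h_1^k\quad\text{in $M$, for all }k\geq0 .
\end{equation}
In that case $z$ is a Garside element of $\widehat M$.
\item Condition~\eqref{eq:cond} holds if $n\le4$. It also holds if $M$ has an additive seminorm, and $\widehat M$ then has one too.
\end{enumerate}
\end{lemma}

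\begin{proof}
The element $z$ commutes with $t$, so it is central in $\Gamma$. Let $L$ be a Garside lattice for $(G,z)$, and choose $x_i\in L$ with $x_i<h_ix_i$. For $W\geq1$, consider the sublattice
\[
S_W=\{(i,j)\in\ZZ^2:0\le i-j\le W\}
\]
of $\ZZ^2$, on which $h_1$ acts by adding $(1,1)$. Subdivide the Bass--Serre tree. Attach the copy $\gamma L$ of $L$ to the vertex $\gamma G$. Attach the copy $\gamma S_W\subseteq\Gamma\times_{\langle h_1\rangle}S_W$ to the midpoint of the edge from $\gamma G$ to $\gamma tG$. Then glue the two boundary chains of each strip by setting
\[
\gamma(k,k)=\gamma h_1^kx_1\qquad\text{and}\qquad\gamma(k+W,k)=\gamma th_2^kx_2 .
\]
This is a tree of lattices. Its union consists of $\Gamma\times_GL$ and $W-1$ further free orbits, and it satisfies (L1) and (L2).

If (L3) fails, Lemma~\ref{lem:glue} gives a ray that crosses strips and copies of $L$ alternately. In $S_W$, the interval spanned by $k$ steps of one boundary chain contains at most $k-W$ steps of the other. So crossing a strip lowers the length by at least $W$.

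\smallskip
(i) Take $W=n$. Suppose that crossing a copy of $L$ turns the length $k$ into $k'$. Then $c\le c'\le g'^{k'}c'\le g^kc$, where $c,c'$ are the least elements of the two intervals and $g,g'$ are the $n$-th roots of $z$ that translate their chains by one step. If $k\le mn<k'$ for some integer $m$, then $z^mc'<g'^{k'}c'\le z^mc\le z^mc'$, which is absurd. So $\lceil k/n\rceil$ does not increase across a copy of $L$, and it decreases across each strip. Hence no such ray exists.

\smallskip
(ii) Take $L=G$, $x_1=x_2=1$ and $W=1$. The union is $\Gamma$ itself, and $S_1$ is the chain $\cdots<1<t<h_1<h_1t<\cdots$. So the set of elements above $1$ is $\widehat M$. If crossing a copy of $L$ turns $k$ into $k'$, then $h_j^{k'}$ divides $h_i^k$ for some $i,j\in\{1,2\}$. This forces $k'\le k$, by atomicity if $i=j$ and by \eqref{eq:cond} otherwise. Again no ray exists, and Lemma~\ref{lem:basic}(iv) applies.

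Conversely, note that $h_1=ts$ and $h_2=st$. If $h_1^k=ah_2^{k+1}b$ with $a,b\in M$, then $h_1^k=(as)\,h_1^k\,(tb)$ with $as\neq1$. So $\widehat M$ is not atomic. The other case is symmetric.

\smallskip
(iii) An additive seminorm $\nu$ satisfies $\nu(h_1)=\nu(h_2)=\nu(z)/n>0$, which implies \eqref{eq:cond}. It extends to $\widehat M$ by $\nu(t)=0$.

Now let $n\le4$, and suppose by symmetry that $h_1^k=ah_2^{k+1}b$. Cancelling powers of $z$, we may assume that $k<n$, and atomicity then gives $1\le k\le n-2$. Put $l=n-k-1$, so that $|k-l|\le1$. Taking inverses and multiplying by $z$ gives $h_2^l=bh_1^{l+1}a$. So each term of the sequence $h_1^k,\ h_1^{l+1},\ h_2^l,\ h_2^{k+1},\ h_1^k$ divides the next one. Since $k<l+1$ or $l<k+1$, this contradicts atomicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hnn}]
Suppose that $(\Gamma,z)$ has a Garside lattice. By Lemma~\ref{lem:vertex} and Theorem~\ref{thm:central}, $z$ is admissible in $G$, and $z^{\pm1}=h_1^n$ for some $n>0$. Conjugating by $t$ gives $h_1^n=h_2^n$.

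Conversely, Theorem~\ref{thm:central} allows us to assume that $z=h_1^n$ is a Garside element of $M$, and Lemma~\ref{lem:hnn}(i) shows that $\Gamma$ is weakly Garside. By Lemma~\ref{lem:basic}(iii), there are $g_1,g_2\in G$ with $g_i^{-1}h_ig_i\in M$. Replacing $t$ by $g_1^{-1}tg_2$, we may assume that $h_1,h_2\in M$. Parts (ii) and (iii) of Lemma~\ref{lem:hnn} complete the proof.
\end{proof}

\begin{rem}\label{rem:compare}
Under the hypothesis $\|h_1\|=\|h_2\|$, the proof of \cite[Theorem~4.2]{Pic} uses the monoid generated by $t$ and the elements $at^{-1}$, where $a$ ranges over the atoms of $M$. That monoid contains $M$, $t$ and $s=h_2t^{-1}$. So \eqref{eq:cond} holds whenever it is Garside, and Lemma~\ref{lem:hnn}(ii) covers every case in which that construction succeeds. The next example shows that equality of norms does not by itself guarantee its success.
\end{rem}

\begin{exa}
In $M_\kappa$, the element $z=y^3=(yx)^3$ is a central Garside element. By Theorem~\ref{thm:hnn} and Example~\ref{ex:kappa}, every HNN extension associating two $n$-th roots of a power of $z$ is Garside, whatever their norms. Compare \cite[Example~4.5]{Pic}.

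Now adjoin square roots $p$ of $y$ and $q$ of $yx$. By \cite[Theorem~3.2]{Pic}, we obtain a Garside monoid
\[
M=\langle x,p,q:xp^2xp^2x=p^4,\ q^2=p^2x\rangle^+,
\]
in which $p^6=q^6=z$, $\|p\|=\|q\|=1$ and $p^4=xq^4$. The relation $pt=tq$ gives $p^4=(xt^{-1})\,p^4\,t$, so the monoid of Remark~\ref{rem:compare} is not atomic. However, $x\mapsto0$ and $p,q\mapsto1$ define an additive seminorm on $M$, so the HNN extension is Garside by Theorem~\ref{thm:hnn}.
\end{exa}

\section{Graphs of groups and dimension two}\label{s:graphs}

The two constructions combine to handle every cyclic splitting. Together with a theorem of Kropholler, this identifies the Garside groups of cohomological dimension two.

\begin{theorem}\label{thm:graph}
Consider a proper cyclic splitting of a group $\Gamma$, with vertex groups $G_v$.
\begin{enumerate}[\rm(i)]
\item $\Gamma$ is weakly Garside if and only if there is $z\in Z(\Gamma)$ such that every $(G_v,z)$ has a Garside lattice.
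\item If each $G_v$ is the group of fractions of a Garside monoid $M_v$, then $\Gamma$ is weakly Garside if and only if some element of $Z(\Gamma)$ is admissible in every $G_v$.
\item If moreover $M_v$ has an additive seminorm for every vertex $v$ lying on a circuit, then the condition in {\rm(ii)} holds if and only if $\Gamma$ is Garside.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:vertex} gives the necessity in (i), and Theorem~\ref{thm:central} shows that (i) implies (ii).

It remains to construct lattices from a nontrivial central element $z$ lying in all the edge groups. We use induction on the number of edges, for splittings that need not be proper. Removing an edge presents $\Gamma$ as an amalgam or an HNN extension. The edge group has a generator $h$ with $h^n=z$ and $n>0$, and both images of $h$ are $n$-th roots of $z$. So Lemmas~\ref{lem:amalgam} and~\ref{lem:hnn}(i) give the sufficiency in (i).

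\smallskip
For (iii), Theorem~\ref{thm:central} allows us to assume that $z$ is a Garside element of every $M_v$. Suppose first that every $M_v$ has an additive seminorm. We claim that $\Gamma$ is the group of fractions of a Garside monoid with Garside element $z$ and with an additive seminorm. In an HNN step, this follows from Lemma~\ref{lem:hnn}, after conjugating as in the proof of Theorem~\ref{thm:hnn}. In an amalgam step, rescale the two seminorms so that they agree on $z$, and hence on $h$. They define a morphism $\Gamma\to\RR$, which is nonnegative on the monoid given by Lemma~\ref{lem:amalgam}. This proves the claim.

In general, if some edge disconnects the graph, we apply the induction hypothesis to both sides and use Lemma~\ref{lem:amalgam}, which requires no seminorm. Otherwise, either the graph is a point, or every vertex lies on a circuit and the claim applies.
\end{proof}

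In particular, tree products of arbitrary Garside groups over infinite cyclic subgroups are completely classified. For homogeneous vertex monoids, the criterion takes the simplest possible form.

\begin{corollary}\label{cor:norm}
Assume that $\Gamma$ has a cyclic splitting whose vertex groups are groups of fractions of Garside monoids with additive norms. Then $\Gamma$ is Garside if and only if its centre is nontrivial.
\end{corollary}

\begin{proof}
Delete leaves as long as they carry the same group as their edge. If the resulting splitting is not proper, then $\Gamma$ is a vertex group, $\ZZ^2$ or the Klein bottle group, and both conditions hold. Otherwise apply Theorem~\ref{thm:graph}, noting that every nontrivial central element is admissible in every vertex group by Theorem~\ref{thm:central}.
\end{proof}

With infinite cyclic vertex groups, Corollary~\ref{cor:norm} says that a generalised Baumslag--Solitar group is Garside exactly when its centre is nontrivial. This was announced without proof at the end of \cite[Section~4]{Pic}.

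\begin{corollary}\label{cor:cd}
A nontrivial group of cohomological dimension at most two is Garside if and only if it is finitely generated and has a nontrivial centre.
\end{corollary}

\begin{proof}
Both conditions are necessary. Conversely, a group of dimension one is free, so it is infinite cyclic if its centre is nontrivial. By \cite[Theorem~C]{Kropholler}, a finitely generated group of dimension two with a commensurated infinite cyclic subgroup has a cyclic splitting with infinite cyclic vertex groups. The group being torsion-free, any nontrivial central element generates such a subgroup. So Corollary~\ref{cor:norm} applies.
\end{proof}

A non-cyclic one-relator group with nontrivial centre is torsion-free, and therefore has cohomological dimension at most two \cite{LS}. So Corollary~\ref{cor:cd} contains \cite[Corollary~5.4]{Pic}, without recourse to Pietrowski's classification.

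\begin{rem}\label{rem:open}
We do not know whether the hypothesis on seminorms in Theorem~\ref{thm:graph}(iii) can be dropped. The question is whether every HNN extension satisfying the condition of Theorem~\ref{thm:hnn} is Garside, rather than only weakly Garside. By Lemma~\ref{lem:hnn}, a counterexample would need $n\geq5$, and would have to violate \eqref{eq:cond} for every suitable Garside monoid of $G$ and all positive conjugates of $h_1$ and $h_2$.
\end{rem}

\end{document}
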